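\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\newcommand\sg{{\mathfrak S}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\C{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\newcommand\x{{\mathbf x}}
\newcommand\m{{\mathbf m}}
\newcommand\g{{\mathfrak g}}
\newcommand\h{{\mathfrak h}}
\newcommand\hess{{\mathcal H}}
\newcommand\cR{{\mathcal R}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}

\begin{document}

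\title[Integral permutation bases]{Chromatic quasisymmetric functions and integral permutation bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We lift the Schur and elementary expansions of the chromatic quasisymmetric function of a natural unit interval graph from characters to lattices. The lattices are the integral cohomology groups of the associated regular semisimple Hessenberg variety. Each has a Specht filtration indexed by the $P$-tableaux in the theorem of Shareshian and Wachs. Over every field, and over every local ring, each becomes a permutation module with Young stabilizers. Over $\Z$, the sum of any two Poincar\'e dual groups has a permutation basis, and so does the whole cohomology for all but an exponentially small proportion of graphs. We also extend to $\Z$ the theorem of Brosnan and Chow that identifies the cohomology of a regular Hessenberg variety with a ring of invariants.
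\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{introsec}

We study the integral representations of the symmetric group $\sg_n$ that lie behind chromatic quasisymmetric functions. The known positivity theorems for these functions describe the characters of the representations. We prove that the representations themselves have the structure that their characters suggest, in every characteristic and, to a large extent, over the integers. Our notation for symmetric functions is that of \cite{ShWa}.

Let $\m=(m_1,\dots,m_n)$ be a weakly increasing sequence of integers with $i\le m_i\le n$ for all $i$. The {\em natural unit interval order} $P=P(\m)$ is the poset on $[n]$ in which $a<_Pb$ if $b>m_a$. Its incomparability graph $G=([n],E)$ has the edges $\{a,b\}$ with $a<b\le m_a$. We write $d:=|E|$ throughout. Shareshian and Wachs \cite{ShWa} defined the {\em chromatic quasisymmetric function}
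\[
X_G(\x,t):=\sum_\kappa t^{\asc(\kappa)}x_{\kappa(1)}\cdots x_{\kappa(n)},
\]
where $\kappa$ runs over the proper colorings of $G$ by positive integers and $\asc(\kappa)$ counts the edges $\{a<b\}$ with $\kappa(a)<\kappa(b)$. They showed that it is symmetric in $\x$ and that $X_G(\x,t)=t^dX_G(\x,t^{-1})$.

A {\em $P$-tableau} is a filling of a Young diagram by the elements of $P$, each used once, in which rows increase in $P$ and no entry is smaller in $P$ than the entry directly above it. Write $\lambda(T)$ for the shape of $T$, and $\inv_G(T)$ for the number of edges $\{a<b\}$ with $a$ in a lower row than $b$. The following theorem refines a result of Gasharov \cite{Ga}.

\begin{thm}[Shareshian and Wachs {\cite[Theorem 6.3]{ShWa}}]\label{swth}
Summing over all $P$-tableaux $T$, we have
\[
X_G(\x,t)=\sum_T t^{\inv_G(T)}s_{\lambda(T)}.
\]
\end{thm}

Now define integers $c_{\lambda,j}$ by
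\[
X_G(\x,t)=\sum_{j=0}^d\sum_{\lambda\vdash n}c_{\lambda,j}\,e_\lambda\,t^j .
\]
Hikita \cite{Hi} proved the Stanley--Stembridge conjecture by showing that $\sum_jc_{\lambda,j}\ge0$. The graded statement, conjectured in \cite{ShWa}, was established in a recent preprint, which is accompanied by a Lean formalization.

\begin{thm}[OpenAI {\cite[Theorem 1.1]{OA}}]\label{oath}
Every $c_{\lambda,j}$ is nonnegative.
\end{thm}

Both theorems have a geometric meaning. For an $n\times n$ complex matrix $y$, let $\hess(P,y)$ be the variety of complete flags $(V_i)$ in $\C^n$ with $yV_i\subseteq V_{m_i}$ for all $i$. Fix a diagonal matrix $s$ with distinct eigenvalues and put $\hess(P):=\hess(P,s)$. This is a smooth projective variety of pure dimension $d$, whose integral cohomology is torsion-free and concentrated in even degrees \cite{DePrSh}. Tymoczko \cite{Ty} defined an action of $\sg_n$ on its cohomology. We set
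\[
H_j:=H^{2j}(\hess(P);\Z).
\]
Brosnan and Chow \cite{BrCh}, and Guay-Paquet \cite{Gu2}, proved the conjecture of Shareshian and Wachs that
\begin{equation}\label{bceq}
\omega X_G(\x,t)=\sum_{j=0}^d\ch(\C\otimes H_j)\,t^j .
\end{equation}
So Theorem~\ref{swth} gives the irreducible constituents of $\C\otimes H_j$.

Let $M^\lambda:=\Z[\sg_n/\sg_\lambda]$, where $\sg_\lambda$ is a Young subgroup, and put
\[
M_j:=\bigoplus_{\lambda\vdash n}(M^\lambda)^{\oplus c_{\lambda,j}}.
\]
By Theorem~\ref{oath} this makes sense, and (\ref{bceq}) gives $\C\otimes H_j\cong\C\otimes M_j$ \cite[Corollary 1.2]{OA}. In other words, the complex cohomology has a {\em permutation basis}. By this we always mean a basis that is permuted by $\sg_n$ with stabilizers conjugate to Young subgroups.

A character determines neither an integral representation nor its reductions modulo primes; see Examples~\ref{charex} and~\ref{genusex}. Our main result compares $H_j$ and $M_j$ themselves. Call a partition $\nu$ a {\em gap in degree $j$} if $c_{\nu,j}=0$ although some $P$-tableau $T$ of the conjugate shape $\nu'$ has $\inv_G(T)=j$.

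\begin{thm}\label{mainth}
Let $P$ be a natural unit interval order and let $0\le j\le d$.
\begin{enumerate}
\item If $R$ is any field, or more generally any commutative local ring, then there is an isomorphism of $R\sg_n$-modules
\[
H^{2j}(\hess(P);R)\cong R\otimes M_j .
\]
\item There is an isomorphism of $\Z\sg_n$-modules
\[
H_j\oplus H_{d-j}\cong M_j\oplus M_{d-j}.
\]
\item If $Y_j$ is the direct sum of the modules $M^\nu$ over the gaps $\nu$ in degree $j$, then $H_j\oplus Y_j\cong M_j\oplus Y_j$. Consequently $H_j$ has a permutation basis over $\Z$ whenever there is no gap in degree $j$.
\end{enumerate}
\end{thm}

Two vertices of $G$ are {\em twins} if they have the same closed neighborhood.

\begin{thm}\label{totalth}
If $G$ has an odd number of edges, or has a pair of twins, then $H^*(\hess(P);\Z)$ has a permutation basis over $\Z$. This covers all but at most $3^{n-1}$ of the $\frac1{n+1}\binom{2n}{n}$ natural unit interval orders on $[n]$.
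\end{thm}

The strongest statement one could hope for is that $H_j\cong M_j$ for all $P$ and $j$. We have not proved this, and we record it as Problem~\ref{openprob}. For the Schur expansion no exception is needed. Let $S^\nu$ denote the Specht module over $\Z$.

\begin{thm}\label{spechtth}
For all $P$ and $j$, the $\Z\sg_n$-module $H_j$ has a filtration whose successive quotients are the modules $S^{\lambda(T)'}$, one for each $P$-tableau $T$ with $\inv_G(T)=j$.
\end{thm}

Recall that a matrix is {\em regular} if it has only one Jordan block for each eigenvalue. Brosnan and Chow derived (\ref{bceq}) from the version of the next theorem with complex coefficients; see also \cite{AHHM} for the nilpotent case. Over $\Z$, the case of the Peterson variety is due to Abe and Zeng \cite{AbZe}.

\begin{thm}\label{regth}
Let $y$ be a regular matrix whose Jordan blocks have sizes $\mu_1,\mu_2,\dots$. Then for every $P$, specialization is an isomorphism of graded rings
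\[
H^*(\hess(P,y);\Z)\cong H^*(\hess(P);\Z)^{\sg_\mu}.
\]
\end{thm}

When $G$ is a path, $\hess(P)$ is the permutohedral variety, and the integral basis of Feichtner and Yuzvinsky \cite{FeYu} is permuted by $\sg_n$; see \cite{AnNaRe}. Cho, Hong and Lee \cite{ChHoLe} constructed another permutation basis for this variety over $\C$.

We use Theorem~\ref{oath} as an input and do not reprove it. Our other main tool is the modular law of Guay-Paquet \cite{Gu1}, in the form given by Abreu and Nigro \cite{AbNi}. Its geometric explanation is due to Precup and Sommers \cite{PrSo} and to Kiem and Lee \cite{KiLe}, and it was used in \cite{KiLe} and \cite{HoMaSa} to reprove (\ref{bceq}). We apply the same geometry to multiplicities of indecomposable $p$-adic lattices in place of characters. To pass from $\Z_p$ to $\Z$ we use the classical description of a genus of lattices by determinants (see \cite{Ja,CuRe}). Poincar\'e duality makes these determinants cancel.

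Section~\ref{basicsec} contains basic facts about lattices, and Section~\ref{hesssec} gives the modular law over $\Z$. Part (1) of Theorem~\ref{mainth} is proved in Section~\ref{localsec}. The other parts and Theorem~\ref{totalth} are proved in Section~\ref{globalsec}, where we also treat equivariant cohomology. Theorems~\ref{spechtth} and~\ref{regth} are proved in Sections~\ref{spechtsec} and~\ref{specsec}. In Section~\ref{calcsec} we examine gaps in some examples. The appendix supplies the approximation lemma that we need.

\section{Basic properties and examples}\label{basicsec}

A {\em lattice} is a $\Z\sg_n$-module that is free of finite rank over $\Z$. For a lattice $L$ and a commutative ring $R$ we write $RL:=R\otimes L$, and we write $L^*:=\Hom_\Z(L,\Z)$ for the dual lattice. Let $\Z_p$ be the ring of $p$-adic integers. Two lattices $L$ and $M$ are in the same {\em genus} if $\Z_pL\cong\Z_pM$ as $\Z_p\sg_n$-modules for every prime $p$.

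The Krull--Schmidt theorem holds for finitely generated $\Z_p\sg_n$-modules \cite[Section 6]{CuRe}. Let $K_p$ be the free abelian group on the isomorphism classes of the indecomposable ones, and let $[L]_p\in K_p$ be the sum of the indecomposable summands of $\Z_pL$. Then $[L\oplus M]_p=[L]_p+[M]_p$, and $L$ and $M$ are in the same genus if and only if $[L]_p=[M]_p$ for all $p$.

\begin{prop}\label{indexprop}
Let $L$ and $M$ be lattices in the same genus and let $N\ge2$. Then $L$ has a sublattice isomorphic to $M$ whose index is finite and prime to $N$.
\end{prop}

\begin{proof}
Since $\Z_p$ is flat over $\Z$, we have
\[
\Hom_{\Z_p\sg_n}(\Z_pM,\Z_pL)=\Z_p\otimes\Hom_{\Z\sg_n}(M,L).
\]
By the Chinese remainder theorem, some $f\in\Hom_{\Z\sg_n}(M,L)$ is congruent modulo $p$ to an isomorphism $\Z_pM\to\Z_pL$ for each prime $p$ dividing $N$. The determinant of $f$ with respect to $\Z$-bases is then prime to $N$, and in particular is nonzero.
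\end{proof}

\begin{example}\label{charex}
For $n=2$, the direct sum of the trivial lattice and the sign lattice has the same character as $M^{(1,1)}$. The two are not isomorphic modulo $2$, since $\sg_2$ acts trivially on the reduction of the first but not on that of the second.
\end{example}

\begin{example}\label{genusex}
Let $M=M^{(4,1)}=\Z^5$ and let $L$ be the sublattice of vectors with even coordinate sum. For odd $p$ we have $\Z_pL=\Z_pM$. If $u=(1,1,1,1,1)$ and $A$ is the lattice of vectors with coordinate sum zero, then
\[
\Z_2M=\Z_2u\oplus\Z_2A\quad\text{and}\quad \Z_2L=2\Z_2u\oplus\Z_2A .
\]
So $L$ and $M$ are in the same genus. Every endomorphism of $M$ has the form $aI+bJ$ with $a,b\in\Z$, where $J$ is the matrix of ones. Its determinant $a^4(a+5b)$ is never $\pm2$. Since $L$ has index $2$ in $M$, we conclude that $L\not\cong M$. Thus a lattice can have a permutation basis over every local ring without having one over $\Z$.
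\end{example}

\section{Hessenberg varieties and the modular law}\label{hesssec}

We begin with the combinatorial law. By convention $m_0=0$.

\begin{definition}[Abreu and Nigro \cite{AbNi}]\label{moddef}
We call $(\m^-,\m,\m^+)$ a {\em modular triple} if there is some $i\in[n-1]$ such that, with $r:=m_i$, one of the following holds.
\begin{itemize}
\item[(a)] We have $m_{i-1}<r<m_{i+1}$ and $m_r=m_{r+1}$. The sequences $\m^\pm$ agree with $\m$ except that $m^\pm_i=r\pm1$.
\item[(b)] We have $m_{i+1}=r+1$, and no entry of $\m$ equals $i$. The sequences $\m^\pm$ agree with $\m$ except that $m^-_{i+1}=r$ and $m^+_i=r+1$.
\end{itemize}
A function $f$ on such sequences {\em satisfies the modular law} if
\[
(1+t)f(\m)=f(\m^+)+tf(\m^-)
\]
for every modular triple.
\end{definition}

Note that $r>i$ in both cases. For a composition $\alpha$ of $n$, let $\m^\alpha$ be the sequence whose graph is the disjoint union of complete graphs on consecutive intervals of sizes $\alpha_1,\alpha_2,\dots$. The chromatic quasisymmetric function of this graph is $\prod_i[\alpha_i]_t!\,e_{\alpha_i}$, where $[k]_t=1+t+\dots+t^{k-1}$ and $[k]_t!=[1]_t\cdots[k]_t$.

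\begin{thm}[Abreu and Nigro {\cite[Theorems 1.1 and 1.2]{AbNi}}]\label{anth}
The function $\m\mapsto X_G(\x,t)$ satisfies the modular law. A function with values in $\Q(t)$ that satisfies the modular law and vanishes at every $\m^\alpha$ is identically zero.
\end{thm}

Let $\g$ be the space of $n\times n$ complex matrices and let $B\subset GL_n$ be the group of invertible upper triangular matrices. Write $\C^i$ for the span of the first $i$ coordinate vectors, and put
\[
\h_\m:=\{y\in\g: y\C^i\subseteq\C^{m_i}\text{ for all }i\}.
\]
The map $\pi_\m:GL_n\times_B\h_\m\to\g$ given by $(g,y)\mapsto gyg^{-1}$ is proper, and its fiber over $y$ is $\hess(P,y)$. We consider the constructible sheaves
\[
\cR^k(\m):=R^k\pi_{\m*}\Z .
\]
The stalk of $\cR^k(\m)$ at $y$ is $H^k(\hess(P,y);\Z)$.

Let $\g^{\rm rs}$ be the set of matrices with distinct eigenvalues. Following the eigenvalues along a loop gives a surjection $\pi_1(\g^{\rm rs},s)\to\sg_n$. Brosnan and Chow \cite{BrCh} show that $\pi_\m$ is smooth over $\g^{\rm rs}$, that the monodromy on $H^*(\hess(P);\C)$ factors through this surjection, and that the resulting action is Tymoczko's. Since the integral cohomology is torsion-free, the restriction of $\cR^{2j}(\m)$ to $\g^{\rm rs}$ is the local system given by the lattice $H_j$.

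Suppose that $\h_\m$ is stable under a parabolic subgroup $Q\supseteq B$. Define $\cR^k_Q(\m)$ in the same way as $\cR^k(\m)$, using $GL_n\times_Q\h_\m$. The map $GL_n\times_B\h_\m\to GL_n\times_Q\h_\m$ is a tower of projectivizations of vector bundles. The projective bundle formula holds with integer coefficients, and it gives
\begin{equation}\label{bundleeq}
\cR^k(\m)\cong\bigoplus_{l\ge0}\cR_Q^{k-2l}(\m)\otimes H^{2l}(Q/B;\Z).
\end{equation}

For $a\in[n-1]$, let $Q_a$ be the stabilizer of all the spaces $\C^i$ with $i\ne a$, so that $Q_a/B\cong\PP^1$. Suppose that
\begin{equation}\label{twineq}
m_a=m_{a+1}\quad\text{and no entry of $\m$ equals $a$}.
\end{equation}
Then $\h_\m$ can be defined without reference to $\C^a$, and so it is stable under $Q_a$. Condition (\ref{twineq}) says precisely that $a$ and $a+1$ are twins in $G$.

\begin{prop}\label{modprop}
For every modular triple and every $k$ there is an isomorphism of sheaves of abelian groups on $\g$,
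\[
\cR^k(\m)\oplus\cR^{k-2}(\m)\cong\cR^k(\m^+)\oplus\cR^{k-2}(\m^-).
\]
\end{prop}

\begin{proof}
The geometry is that of \cite{KiLe,PrSo}; what matters here is that no denominators occur. Put $a=r$ in case (a) of Definition~\ref{moddef} and $a=i$ in case (b), and let $Q=Q_a$. Both $\m^-$ and $\m^+$ satisfy (\ref{twineq}), so $Q$ acts on $W:=\h_{\m^+}/\h_{\m^-}$.

The space $W$ has a basis of two matrix units, namely $E_{r,i},E_{r+1,i}$ in case (a) and $E_{r+1,i+1},E_{r+1,i}$ in case (b). In each case the first of these spans the line $\ell:=\h_\m/\h_{\m^-}$. Since $r>i$, the transposition $(a,a+1)$ interchanges the two basis vectors. So the stabilizer of $\ell$ in $Q$ contains $B$ and is not $Q$, and hence equals $B$. It follows that $g\mapsto g\ell$ induces an isomorphism from $Q/B$ to the projective line $\PP(W)$. Therefore
\[
Q\times_B\h_\m\cong\{(\ell',y)\in\PP(W)\times\h_{\m^+}: y+\h_{\m^-}\in\ell'\},
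\]
which is the blowup of $\h_{\m^+}$ along $\h_{\m^-}$. Consequently the natural map
\[
\sigma:GL_n\times_B\h_\m\longrightarrow GL_n\times_Q\h_{\m^+}
\]
is the blowup of a smooth variety along the smooth subvariety $Z:=GL_n\times_Q\h_{\m^-}$ of codimension two.

Pullback gives a morphism $\Z\to R\sigma_*\Z$. Pullback to the exceptional divisor followed by the Gysin map gives a morphism $\Z_Z[-2]\to R\sigma_*\Z$. At a point of $Z$, their images are generated by the classes $1$ and $c_1(\mathcal O(-1))$, which form a $\Z$-basis of $H^*(\PP^1;\Z)$. Away from $Z$ the map $\sigma$ is an isomorphism. Hence $R\sigma_*\Z\cong\Z\oplus\Z_Z[-2]$. Pushing forward to $\g$, we get
\[
\cR^k(\m)\cong\cR^k_Q(\m^+)\oplus\cR^{k-2}_Q(\m^-).
\]
Add this to the same isomorphism with $k-2$ in place of $k$, and apply (\ref{bundleeq}) to $\m^+$ and to $\m^-$.
\end{proof}

\begin{example}\label{cliqueex}
The space $\h_{\m^\alpha}$ is the Lie algebra of the parabolic subgroup $Q$ with diagonal blocks of sizes $\alpha_1,\alpha_2,\dots$. The fiber of $\rho_\alpha:GL_n\times_Q\h_{\m^\alpha}\to\g$ over $y$ consists of the $y$-stable partial flags of type $\alpha$. For $y=s$ these correspond to the ordered set partitions of type $\alpha$ of the eigenvalues, and they span the lattice $M^\alpha$. By (\ref{bundleeq}), $H_j$ is a direct sum of copies of $M^\alpha$, and the number of copies is the coefficient of $t^j$ in $\prod_i[\alpha_i]_t!$. So $H_j\cong M_j$ when $\m=\m^\alpha$.
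\end{example}

\section{Permutation bases over local rings}\label{localsec}

\begin{thm}\label{genusth}
For all $P$ and $j$, the lattices $H_j$ and $M_j$ are in the same genus. Consequently part (1) of Theorem~\ref{mainth} holds.
\end{thm}

\begin{proof}
Fix a prime $p$. Showing the dependence on $\m$ in the notation, define
\[
f(\m):=\sum_j[H_j(\m)]_p\,t^j-\sum_j[M_j(\m)]_p\,t^j\ \in\ K_p\otimes\Z[t].
\]
Restricting the isomorphism of Proposition~\ref{modprop} to $\g^{\rm rs}$, we obtain isomorphisms of lattices
\[
H_j(\m)\oplus H_{j-1}(\m)\cong H_j(\m^+)\oplus H_{j-1}(\m^-).
\]
So the first sum in $f$ satisfies the modular law. The second sum is the image of $X_G(\x,t)$ under the $\Z[t]$-linear map $e_\lambda\mapsto[M^\lambda]_p$, so it also satisfies the modular law. By Example~\ref{cliqueex}, $f(\m^\alpha)=0$ for all $\alpha$. Since $K_p$ is free, we can apply Theorem~\ref{anth} to each coordinate of $f$, and we find that $f=0$. This proves the first assertion.

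Now let $R$ be a local ring. Let $N$ be the characteristic of its residue field if this is positive, and let $N=2$ otherwise. Every integer prime to $N$ is a unit in $R$. So the embedding $M_j\to H_j$ given by Proposition~\ref{indexprop} induces an isomorphism $RM_j\cong RH_j$. Finally, $RH_j=H^{2j}(\hess(P);R)$, because the integral cohomology is torsion-free.
\end{proof}

\section{Permutation bases over the integers}\label{globalsec}

Example~\ref{genusex} shows that Theorem~\ref{genusth} does not by itself give a permutation basis over $\Z$. The next lemma describes two situations in which the difficulty disappears. For a lattice $M$, let $\supp(M)$ be the set of partitions $\nu$ such that $\Q S^\nu$ is a constituent of $\Q M$.

\begin{lemma}\label{globallem}
Let $M$ be a direct sum of lattices of the form $M^\lambda$, and let $L$ be in the genus of $M$.
\begin{enumerate}
\item We have $L\oplus L^*\cong M\oplus M$.
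\item If $M^\nu$ is one of the given summands of $M$ for every $\nu\in\supp(M)$, then $L\cong M$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the homomorphisms $\det_\nu$ defined in Appendix~\ref{approxapp}. By Proposition~\ref{indexprop}, we may assume that $L$ is a lattice of full rank in $\Q M$. For each prime $p$ choose $g_p\in\Aut(\Q_pM)$ with $g_p\Z_pM=\Z_pL$, taking $g_p=1$ for all but finitely many $p$.

(1) Give $\Q M$ the invariant inner product for which the permutation basis of $M$ is orthonormal. This identifies $M^*$ with $M$, and it identifies $L^*$ with a lattice in $\Q M$. If $g_p^\dagger$ is the adjoint of $g_p$, then
\[
\Z_pL^*=(g_p^\dagger)^{-1}\Z_pM .
\]
The isotypic components $\Q S^\nu\otimes\Q^{k_\nu}$ of $\Q M$ are mutually orthogonal. By Schur's lemma, the inner product on each is the tensor product of an invariant form on $\Q S^\nu$ with a nondegenerate form on $\Q^{k_\nu}$. So the $\nu$-component of $g_p^\dagger$ is conjugate to the transpose of the $\nu$-component of $g_p$, and $\det_\nu g_p^\dagger=\det_\nu g_p$. Hence $g_p\oplus(g_p^\dagger)^{-1}$ has all its determinants equal to $1$. Since it carries $\Z_p(M\oplus M)$ to $\Z_p(L\oplus L^*)$, the result follows from Lemma~\ref{approxlem}.

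(2) For each $\nu\in\supp(M)$ there is a positive rational number $r_\nu$ that has the same $p$-adic valuation as $\det_\nu g_p$ for every $p$. Choose $g\in\Aut(\Q M)$ with $\det_\nu g=r_\nu$ for all $\nu$. After replacing $L$ by $g^{-1}L$ and each $g_p$ by $g^{-1}g_p$, we have $\det_\nu g_p\in\Z_p^\times$ for all $\nu$ and $p$.

Fix $p$. Given units $u_\lambda\in\Z_p^\times$ for $\lambda\in\supp(M)$, let $u$ be the automorphism of $\Z_pM$ that multiplies one copy of each $\Z_pM^\lambda$ by $u_\lambda$ and fixes the other summands. By Young's rule,
\[
{\det}_\nu\, u=\prod_{\lambda\in\supp(M)}u_\lambda^{K_{\nu\lambda}},
\]
where $K_{\nu\lambda}$ is the Kostka number. The matrix $(K_{\nu\lambda})_{\nu,\lambda\in\supp(M)}$ is unitriangular, so we can choose the $u_\lambda$ in such a way that $\det_\nu(g_pu)=1$ for all $\nu$. We still have $g_pu\,\Z_pM=\Z_pL$. Do this for each $p$ and apply Lemma~\ref{approxlem}.
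\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainth}, parts (2) and (3)]
Monodromy preserves the cup product and the complex orientation of $\hess(P)$. So Poincar\'e duality is an isomorphism of lattices $H_{d-j}\cong H_j^*$. Also $M_{d-j}=M_j$, since $X_G(\x,t)$ is palindromic. Part (2) now follows from Theorem~\ref{genusth} and Lemma~\ref{globallem}(1).

By Theorem~\ref{swth}, the gaps in degree $j$ are the $\nu\in\supp(M_j)$ with $c_{\nu,j}=0$. The set $\supp(M^\lambda)$ consists of the partitions that dominate $\lambda$. Hence $\supp(M_j)$ is closed upward in the dominance order, and $\supp(M_j\oplus Y_j)=\supp(M_j)$. So $M_j\oplus Y_j$ satisfies the hypothesis of Lemma~\ref{globallem}(2). Since $H_j\oplus Y_j$ is in its genus, part (3) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{totalth}]
If $d$ is odd, take the direct sum of the isomorphisms in Theorem~\ref{mainth}(2) over all $j<d/2$. If $d=2e$ is even, the same argument disposes of every degree but the middle one. So it suffices to show that $H_e\cong M_e$ when $G$ has twins.

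The closed neighborhoods in $G$ are intervals whose endpoints increase weakly with the vertex. So if $G$ has twins then it has consecutive twins $a,a+1$, and (\ref{twineq}) holds. Let $\hess'$ be the fiber of $GL_n\times_{Q_a}\h_\m$ over $s$. Then $\hess(P)$ is a $\PP^1$-bundle over $\hess'$, so $\hess'$ is smooth and projective of pure dimension $d-1$. Put $A_j:=H^{2j}(\hess';\Z)$, with its monodromy action. By (\ref{bundleeq}),
\begin{equation}\label{twinspliteq}
H_j\cong A_j\oplus A_{j-1}.
\end{equation}
In particular each $A_j$ is a lattice. Poincar\'e duality on $\hess'$ gives $A_{e-1}\cong A_e^*$, and therefore $H_e\cong A_e\oplus A_e^*$.

Next we find the genus of $A_e$. By (\ref{twinspliteq}) and Theorem~\ref{genusth},
\[
(1+t)\sum_j[A_j]_p\,t^j=\sum_j[M_j]_p\,t^j
\]
for every $p$. The right side is palindromic with center $d/2$, and multiplication by $1+t$ is injective. It follows that $[A_j]_p=[A_{d-1-j}]_p$ for all $j$, and hence $2[A_e]_p=[M_e]_p$. On taking characters we get $\sum_\lambda c_{\lambda,e}h_\lambda=2\ch(\C A_e)$. As the $h_\lambda$ form a $\Z$-basis for the symmetric functions, every $c_{\lambda,e}$ is even. So $M_e=M'\oplus M'$, where $M'$ is a direct sum of lattices $M^\lambda$. Since $K_p$ is torsion-free, $[A_e]_p=[M']_p$ for all $p$. Now Lemma~\ref{globallem}(1) gives
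\[
H_e\cong A_e\oplus A_e^*\cong M'\oplus M'=M_e .
\]

It remains to count the exceptions. A sequence $\m$ is determined by the two sets $D:=\{a\in[n-1]:m_a<m_{a+1}\}$ and $I:=\{m_1,\dots,m_n\}\cap[n-1]$. If $G$ has no twins then (\ref{twineq}) fails for every $a$, so $D\cup I=[n-1]$. There are $3^{n-1}$ pairs of sets with this union.
\end{proof}

All of these bases lift to equivariant cohomology. Let $\mathbb T$ be the diagonal torus of $GL_n$, and write $\Z[\mathbf z]=\Z[z_1,\dots,z_n]$ for the $\mathbb T$-equivariant cohomology of a point. Tymoczko's action on $H^*(\hess(P))$ is induced by an action on $H_{\mathbb T}^*(\hess(P))$ that is compatible with permutation of the $z_i$. The action of $w$ is given by the permutation matrix of $w$, combined with $\mathbb T$-equivariant transport along a path of diagonal matrices in $\g^{\rm rs}$ from $wsw^{-1}$ to $s$. So it is defined over $\Z$.

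\begin{cor}\label{equivcor}
For every $P$ there is an $\sg_n$-equivariant isomorphism of graded $\Z[\mathbf z]$-modules
\[
H^*_{\mathbb T}(\hess(P);\Z)\cong\Z[\mathbf z]\otimes H^*(\hess(P);\Z).
\]
Consequently, for every local ring $R$, the $R[\mathbf z]$-module $H^*_{\mathbb T}(\hess(P);R)$ has a homogeneous permutation basis.
\end{cor}

\begin{proof}
Since the ordinary cohomology is torsion-free and even, $H_{\mathbb T}^*(\hess(P);\Z)$ is a free $\Z[\mathbf z]$-module whose quotient by the ideal $(z_1,\dots,z_n)$ is $H^*(\hess(P);\Z)$. It is therefore enough to find an equivariant section of each surjection $H_{\mathbb T}^{2j}(\hess(P);\Z)\to H_j$.

The powers of the ideal filter the kernel of this surjection, with quotients $\Z[\mathbf z]_i\otimes H_{j-i}$ for $1\le i\le j$. Here $\Z[\mathbf z]_i$ is spanned by the monomials of degree $i$. By Theorem~\ref{mainth}(3), these quotients and $H_j$ are direct summands of lattices of the form $\Z[\Omega]$, with $\Omega$ a finite $\sg_n$-set. By Shapiro's lemma,
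\[
\Ext^1_{\Z\sg_n}(\Z[\Omega],\Z[\Omega'])=H^1(\sg_n,\Z[\Omega\times\Omega'])=0,
\]
because a finite group has no nonzero homomorphism to $\Z$. Hence every extension of $H_j$ by the kernel splits.
\end{proof}

\section{Specht filtrations}\label{spechtsec}

We use the integral form of Young's rule \cite[Corollary 4.10]{Ma}: each $M^\lambda$ has a filtration whose successive quotients are Specht modules over $\Z$. The two usual definitions of Specht modules are dual to each other. As $M^\lambda$ is self-dual, either may be used here.

\begin{proof}[Proof of Theorem~\ref{spechtth}]
We may assume that $n\ge2$. By Theorem~\ref{genusth} and Proposition~\ref{indexprop}, we can regard $M_j$ as a sublattice of $H_j$ of index prime to $n!$. Choose a filtration
\[
0=F_0\subset F_1\subset\dots\subset F_l=M_j
\]
whose quotients are Specht modules, and put $F_i':=H_j\cap\Q F_i$. Since Specht modules are torsion-free, $F_i=M_j\cap\Q F_i$.

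Fix $i$, and consider the lattices $S:=F_i/F_{i-1}$ and $S':=F'_i/F'_{i-1}$ in the irreducible module $\Q F_i/\Q F_{i-1}$. For $p\le n$ we have $\Z_pM_j=\Z_pH_j$, and so $\Z_pS=\Z_pS'$. Let $p>n$, so that $S/pS$ is irreducible. Let $a_p$ be the largest integer with $\Z_pS'\subseteq p^{a_p}\Z_pS$. The image of $\Z_pS'$ in $p^{a_p}\Z_pS/p^{a_p+1}\Z_pS$ is a nonzero submodule, hence is everything. By Nakayama's lemma, $\Z_pS'=p^{a_p}\Z_pS$.

Almost all $a_p$ are zero, and we conclude that $S'=cS$ with $c=\prod_{p>n}p^{a_p}$. Thus $S'\cong S$, and $(F_i')$ is a Specht filtration of $H_j$. The number of quotients isomorphic to $S^\nu$ is the multiplicity of $\C S^\nu$ in $\C H_j$. By (\ref{bceq}) and Theorem~\ref{swth}, this is the number of $P$-tableaux $T$ of shape $\nu'$ with $\inv_G(T)=j$.
\end{proof}

\section{Specialization}\label{specsec}

Let $\g^{\rm reg}$ be the open set of regular matrices and let $\iota:\g^{\rm rs}\to\g^{\rm reg}$ be the inclusion. In this section all sheaves are restricted to $\g^{\rm reg}$. Theorem~\ref{oath} is not used here.

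\begin{lemma}\label{speclem}
For all $\m$ and $k$, the natural map $\cR^k(\m)\to\iota_*\iota^*\cR^k(\m)$ is an isomorphism.
\end{lemma}

\begin{proof}
First let $\m=\m^\alpha$. A regular matrix has only finitely many stable subspaces, so the proper map $\rho_\alpha$ of Example~\ref{cliqueex} has finite fibers over $\g^{\rm reg}$. By (\ref{bundleeq}), each $\cR^k(\m^\alpha)$ is a direct sum of copies of $\rho_{\alpha*}\Z$. The source of $\rho_\alpha$ is a connected complex manifold, and the complement of $\rho_\alpha^{-1}(\g^{\rm rs})$ in it is a proper analytic subset. A locally constant function extends uniquely across such a subset. So the lemma holds for $\m^\alpha$.

Now fix $y\in\g^{\rm reg}$. Let $D^k(\m)$ be the direct sum of the kernel and the cokernel of our map on stalks at $y$. This is a finitely generated abelian group. For a prime $p$ and $\epsilon\in\{0,1\}$, put
\[
f(\m):=\sum_j\dim_{\Z/p}\bigl(D^{2j+\epsilon}(\m)\otimes\Z/p\bigr)\,t^j .
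\]
The map $\mathcal F\to\iota_*\iota^*\mathcal F$ is natural and additive in the sheaf $\mathcal F$. So $f$ satisfies the modular law, by Proposition~\ref{modprop}. It vanishes at every $\m^\alpha$, and hence is zero by Theorem~\ref{anth}. As $p$ and $\epsilon$ were arbitrary, $D^k(\m)=0$ for all $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{regth}]
The characteristic polynomial map $\g\to\C^n/\sg_n$ is a submersion at the regular matrix $y$. So $y$ has arbitrarily small neighborhoods $U$ that are products of a ball with $\Delta/\sg_\mu$, where $\Delta\subset\C^n$ is a ball centered at the vector of eigenvalues of $y$. The set $U\cap\g^{\rm rs}$ is connected, and the image of its fundamental group in $\sg_n$ is $\sg_\mu$. Hence the stalk of $\iota_*\iota^*\cR^k(\m)$ at $y$ is $H^k(\hess(P);\Z)^{\sg_\mu}$.

The stalk of $\cR^k(\m)$ at $y$ is $H^k(\hess(P,y);\Z)$. The map between these stalks is the specialization map, which extends a class to $\pi_\m^{-1}(U)$ and restricts it to a smooth fiber. It preserves cup products, and it is bijective by Lemma~\ref{speclem}.
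\end{proof}

\section{Some calculations}\label{calcsec}

Suppose that $G$ is connected, and let $b_i$ be the number of neighbors of $i$ that are smaller than $i$. By \cite[Corollary 7.2]{ShWa}, the coefficient of $e_n$ in $X_G(\x,t)$ is $[n]_t\prod_{i=2}^n[b_i]_t$. This polynomial has a positive coefficient in each degree from $0$ to $d$, so $(n)$ is never a gap. For the orders treated in \cite[Section 8]{ShWa} there are no gaps at all.

\begin{prop}
Let $n\ge4$, and suppose that $m_1\ge2$, $m_2\ge3$ and $m_3=n$. Then $H_j\cong M_j$ for every $j$.
\end{prop}

\begin{proof}
The graph $G$ is connected. By \cite[Proposition 8.1]{ShWa}, only $e_n$, $e_{(n-1,1)}$ and $e_{(n-2,2)}$ can occur in $X_G(\x,t)$. So the only possible gap is $(n-1,1)$, in a degree $j$ with $c_{(n-2,2),j}>0$.

By the same proposition, the coefficient of $e_{(n-2,2)}$ is divisible by $t^{m_1+m_2-4}$, and it vanishes if $m_2=n$. So for such a $j$ we have $m_1\le m_2<n$ and, by palindromicity, $m_1-1\le j\le d-m_1+1$. That proposition also writes the coefficient of $e_{(n-1,1)}$ as the sum of
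\[
t^{m_1-1}[n-3]_t!\,[n-m_1]_t\,[m_2-2]_t
\]
and a polynomial with nonnegative coefficients. The displayed polynomial has a positive coefficient in each degree from $m_1-1$ to $d-m_1+1$. Hence there is no gap, and Theorem~\ref{mainth}(3) applies.
\end{proof}

\begin{example}
Let $G$ be the path $1-2-3-4-5$. The formula for paths in \cite[Table 1]{ShWa} gives $c_{(2,2,1),2}=1$ and $c_{(3,1,1),2}=0$. Since $(3,1,1)$ dominates $(2,2,1)$, it is a gap in degree $2$. Moreover $G$ has four edges and no twins, so Theorem~\ref{totalth} does not apply. Nevertheless $H_2$ has a permutation basis over $\Z$, namely the basis of \cite{FeYu}. So our sufficient conditions are not necessary.
\end{example}

\begin{prob}\label{openprob}
Is $H_j\cong M_j$ as a $\Z\sg_n$-module for every natural unit interval order and every $j$?
\end{prob}

\appendix

\section{Determinants and approximation}\label{approxapp}

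Let $M$ be a lattice, and fix a decomposition
\[
\Q M=\bigoplus_{\nu\in\supp(M)}\Q S^\nu\otimes\Q^{k_\nu}.
\]
The modules $\Q S^\nu$ are absolutely irreducible. So for each field $F\supseteq\Q$, the group of $F\sg_n$-automorphisms of $FM$ is
\[
\Aut(FM)=\prod_\nu GL_{k_\nu}(F).
\]
We write $\det_\nu$ for the determinant of the component indexed by $\nu$. The following lemma is a standard part of the theory of genera \cite{CuRe,Ja}. We deduce it from the strong approximation theorem, which says that $SL_k(\Q)$ is dense in $SL_k(\mathbb A_f)$, where $\mathbb A_f$ is the ring of finite adeles \cite[Theorem 7.12]{PlRa}.

\begin{lemma}\label{approxlem}
Let $L$ be a lattice of full rank in $\Q M$. Suppose that for each prime $p$ there is some $g_p\in\Aut(\Q_pM)$ such that $g_p\Z_pM=\Z_pL$ and $\det_\nu g_p=1$ for all $\nu$. Then $L\cong M$.
\end{lemma}

\begin{proof}
Let $\Gamma:=\prod_\nu SL_{k_\nu}$, and let $C_p$ be the stabilizer of $\Z_pM$ in $\Gamma(\Q_p)$. This is an open subgroup. For all but finitely many $p$, the lattices $L$, $M$ and $\bigoplus_\nu S^\nu\otimes\Z^{k_\nu}$ have the same completion at $p$, and then $C_p=\Gamma(\Z_p)$ and $g_p\in C_p$. So $\prod_pg_pC_p$ is a nonempty open subset of $\Gamma(\mathbb A_f)$. By strong approximation it contains some $g\in\Gamma(\Q)$. The lattices $gM$ and $L$ in $\Q M$ have the same completion at every prime, so they are equal.
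\end{proof}

\begin{thebibliography}{99}

\bibitem{AHHM} H. Abe, M. Harada, T. Horiguchi and M. Masuda, {\em The cohomology rings of regular nilpotent Hessenberg varieties in Lie type A}, Int. Math. Res. Not. (2019).

\bibitem{AbZe} H. Abe and H. Zeng, {\em The integral cohomology rings of Peterson varieties in type A}, arXiv preprint, 2022.

\bibitem{AbNi} A. Abreu and A. Nigro, {\em Chromatic symmetric functions from the modular law}, J. Combin. Theory Ser. A {\bf 180} (2021), 105407.

\bibitem{AnNaRe} R. Angarone, A. Nathanson and V. Reiner, {\em Chow rings of matroids as permutation representations}, J. Lond. Math. Soc. (2025).

\bibitem{BrCh} P. Brosnan and T. Y. Chow, {\em Unit interval orders and the dot action on the cohomology of regular semisimple Hessenberg varieties}, Adv. Math. {\bf 329} (2018), 955--1001.

\bibitem{ChHoLe} S. Cho, J. Hong and E. Lee, {\em Bases of the equivariant cohomologies of regular semisimple Hessenberg varieties}, Adv. Math. {\bf 423} (2023).

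\bibitem{CuRe} C. W. Curtis and I. Reiner, {\em Methods of Representation Theory}, Vols. I and II, Wiley, 1981 and 1987.

\bibitem{DePrSh} F. De Mari, C. Procesi and M. A. Shayman, {\em Hessenberg varieties}, Trans. Amer. Math. Soc. {\bf 332} (1992), 529--534.

\bibitem{FeYu} E. M. Feichtner and S. Yuzvinsky, {\em Chow rings of toric varieties defined by atomic lattices}, Invent. Math. {\bf 155} (2004), 515--536.

\bibitem{Ga} V. Gasharov, {\em Incomparability graphs of $(3+1)$-free posets are $s$-positive}, Discrete Math. {\bf 157} (1996), 193--197.

\bibitem{Gu1} M. Guay-Paquet, {\em A modular relation for the chromatic symmetric functions of $(3+1)$-free posets}, arXiv:1306.2400.

\bibitem{Gu2} M. Guay-Paquet, {\em A second proof of the Shareshian--Wachs conjecture, by way of a new Hopf algebra}, arXiv:1601.05498.

\bibitem{Hi} T. Hikita, {\em A proof of the Stanley--Stembridge conjecture}, arXiv:2410.12758.

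\bibitem{HoMaSa} T. Horiguchi, M. Masuda and T. Sato, {\em Modular law through GKM theory}, Algebr. Comb. {\bf 7} (2024).

\bibitem{Ja} H. Jacobinski, {\em Genera and decompositions of lattices over orders}, Acta Math. {\bf 121} (1968), 1--29.

\bibitem{KiLe} Y.-H. Kiem and D. Lee, {\em Birational geometry of generalized Hessenberg varieties and the generalized Shareshian--Wachs conjecture}, J. Combin. Theory Ser. A {\bf 206} (2024).

\bibitem{Ma} A. Mathas, {\em Iwahori--Hecke Algebras and Schur Algebras of the Symmetric Group}, University Lecture Series 15, Amer. Math. Soc., 1999.

\bibitem{OA} OpenAI, {\em Elementary positivity of chromatic quasisymmetric functions}, preprint, September 24, 2026, \texttt{github.com/openai/math}.

\bibitem{PlRa} V. Platonov and A. Rapinchuk, {\em Algebraic Groups and Number Theory}, Academic Press, 1994.

\bibitem{PrSo} M. Precup and E. Sommers, {\em Perverse sheaves, nilpotent Hessenberg varieties, and the modular law}, arXiv preprint, 2022.

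\bibitem{ShWa} J. Shareshian and M. L. Wachs, {\em Chromatic quasisymmetric functions}, Adv. Math. {\bf 295} (2016), 497--551.

\bibitem{Ty} J. S. Tymoczko, {\em Permutation actions on equivariant cohomology of flag varieties}, in Toric Topology, Contemp. Math. {\bf 460}, Amer. Math. Soc., 2008, 365--384.

\end{thebibliography}

\end{document}
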